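\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newenvironment{Proof}{\par\noindent\textbf{Proof.}}{$\qquad\blacksquare$\par\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\bfseries\large\textsc{Isomorphism theorems for relative Cuntz-Pimsner algebras
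and reduction to reversible ideals}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be an arbitrary $C^*$-correspondence. We prove that the $C^*$-algebra
generated by a representation $(\pi,t)$ of $X$ is determined, up to canonical
isomorphism, by the kernel of $\pi$, the covariance relations, and the spectra of
the operators $t(x)$, $x\in X$. This is a complete invariant for all ideals of
a relative Cuntz-Pimsner algebra $\OO(J,X)$, gauge-invariant or not. We also give
a necessary and sufficient condition on $X$ and $J$ for the Cuntz-Krieger
uniqueness theorem to hold. Both results rest on a reduction to an ideal of the
coefficient algebra over which $X$ is an equivalence bimodule. For endomorphisms
of separable unital algebras we solve the problem of Kwa\'sniewski and Lebedev
on topological freeness of the reversible extension.
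\end{abstract}

\textbf{Keywords:} \emph{$C^*$-correspondence, relative Cuntz-Pimsner algebra,
crossed product, endomorphism, isomorphism theorem, spectrum, topological freeness}

\medbreak
\textbf{2020 Mathematics Subject Classification:} 46L05, 46L08, 46L55, 47L65

\tableofcontents

\section*{Introduction}

Suppose that a $C^*$-algebra $A$ acts on a Hilbert space together with a unitary
$U$ implementing an automorphism of $A$. The weighted shifts $aU$, $a\in A$,
generate a quotient of the crossed product, and this quotient may be proper. The
same happens for endomorphisms and, more generally, for representations of a
$C^*$-correspondence $X$, where the universal objects are the relative
Cuntz-Pimsner algebras $\OO(J,X)$ of \cite{Pim}, \cite{MuSo}. Two questions arise:
\begin{itemize}
\item[(i)] When do two representations generate canonically isomorphic algebras?
\item[(ii)] When do the defining relations alone force such an isomorphism?
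\end{itemize}

Kwa\'sniewski and Lebedev \cite{KL} showed that the relations of $\OO(J,X)$ can
always be reduced to the case where $J$ is orthogonal to the kernel of the left
action. For crossed products by endomorphisms they proved two isomorphism
theorems. The first \cite[Thms.~3.1, 3.4]{KL} concerns representations with
property $(*)$, a norm inequality for all polynomials in the generators. The
second \cite[Thm.~3.11]{KL} assumes topological freeness of an extension of the
given system. They asked how the latter assumption can be read off from the
system itself.

For representations with a gauge action, question (i) is settled by Katsura's
description of gauge-invariant ideals \cite{Kat}. Beyond this, complete answers
are known for graphs \cite{Szy}, \cite{HS} and for singly generated dynamical
systems \cite{Kat2}. There the coefficient algebra is commutative, and the
additional data are subsets of the circle attached to periodic orbits.

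For automorphisms, question (ii) is the subject of the classical work of Elliott
\cite{Ell} and of Olesen and Pedersen \cite{OP}, which Kwa\'sniewski and Meyer
\cite{KM} extended to Hilbert bimodules. For general correspondences, Carlsen,
Kwa\'sniewski and Ortega \cite[Thm.~8.3]{CKO} proved that a condition called
\emph{$J$-acyclicity} is necessary, and that it is sufficient when
$\langle X,JX\rangle$ is liminal. Ery\"uzl\"u Paulovicks and Tomforde \cite{ET}
found a sufficient Condition~(S), and they record the search for a necessary and
sufficient condition as an open problem. Simplicity of Cuntz-Pimsner algebras was
studied by Schweizer \cite{Sch} in the unital case. Recently Mukohara and Suzuki
\cite{MS} characterized it for faithful, nondegenerate, full, countably generated
correspondences over $\sigma$-unital algebras.

We answer both questions with no assumptions on $A$ or $X$. The main results are:
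\begin{itemize}
\item[1)] Two representations $(\pi,t)$, $(\pi',t')$ generate canonically
isomorphic algebras if and only if they have the same $T$-pair in the sense of
Katsura and $t(x)$, $t'(x)$ have the same nonzero spectrum for every $x\in X$
(Theorem~\ref{iso}). In particular, property $(*)$ is equivalent to rotation
invariance of the spectra of the operators $aU$.
\item[2)] The uniqueness theorem holds for $\OO(J,X)$ if and only if $X$ is
\emph{properly $J$-acyclic} (Theorem~\ref{unique}). For separable $J$ this says
that on no nonzero invariant ideal in $J$ is a tensor power of $X$ given by an
automorphism at distance less than $2$ from the identity. Plain $J$-acyclicity is
enough in the type~I case and in the minimal case (Corollary~\ref{plain}), but
not in general (Example~\ref{example}).
\end{itemize}
The tool behind both is a further reduction, to be performed after that of
\cite{KL}. Whenever $\OO(J,X)$ has a nonzero ideal that misses the fixed point
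algebra, $X$ is invertible and almost periodic over some nonzero ideal of $A$
(Theorem~\ref{reduction}).

Section~\ref{prelim} fixes the notation and states the known results that we use.
Section~\ref{circle} deals with arbitrary circle actions, and the reduction is
carried out in Section~\ref{red}. Questions (i) and (ii) are answered in
Sections~\ref{spectra} and~\ref{uniq}. In Section~\ref{endo} we return to
endomorphisms and to the problem posed in \cite{KL}.

\section{Representations, gauge-invariant ideals, pure states}\label{prelim}

Ideals are closed and two-sided. A product $VW$ of subsets of a $C^*$-algebra or
of a module stands for the \emph{closed linear span} of products. We write
$\spec b$ for the spectrum of $b$ with the point $0$ added, so that it does not
depend on the ambient $C^*$-algebra.

\subsection{Representations and their $T$-pairs}

Let $\gamma$ be a point-norm continuous action of $\T$ on a $C^*$-algebra $D$.
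Put $D_k=\{d:\gamma_\lambda(d)=\lambda^kd \text{ for all }\lambda\}$. The largest
invariant ideal contained in an ideal $N$ is
$$
N^\circ:=\bigcap_{\lambda\in\T}\gamma_\lambda(N).
$$
Every invariant ideal has an approximate unit in $D_0$, and
$N\cap D_0=N^\circ\cap D_0$. Hence
\begin{equation}\label{core}
N^\circ=\{0\}\iff N\cap D_0=\{0\}.
\end{equation}

Let $X$ be a $C^*$-correspondence over $A$ with left action $\phi$. Put
$J(X)=\phi^{-1}(\KK(X))$ and $J_X=J(X)\cap(\ker\phi)^\bot$. An ideal $I$ of $A$ is
\emph{$X$-invariant} if $IX\subset XI$, and $q_I:A\to A/I$ is the quotient map.
We regard $A$ and $X$ as subsets of the Toeplitz algebra $\TT=\TT(X)$, identify
$X^{\otimes k}$ with the power $X^k$, and put $X^0=A$. The gauge action $\gamma$
fixes $A$ and multiplies $X$ by scalars. For $k\geq0$ the space $\TT_k$ is the
closed span of the $X^{k+j}X^{*j}$, $j\geq 0$. The same conventions apply in
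$\OO(J,X)$ when $J\subset J_X$.

The \emph{$T$-pair} of an ideal $N$ of $\TT$ is the pair of ideals of $A$
$$
\omega(N):=\big(A\cap N,\ A\cap(N+XX^*)\big).
$$
It depends only on $N\cap\TT_0$, so $\omega(N)=\omega(N^\circ)$. Pairs are ordered
by inclusion in each entry. An intrinsic description of the pairs that occur is
given in \cite[Def.~5.6]{Kat}. A representation $\psi=(\pi,t)$ of $X$ defines an
epimorphism $\TT\to C^*(\psi)$. We denote its kernel by $\ker\psi$ and put
$$
\omega(\psi):=\omega(\ker\psi)=\big(\ker\pi,\ \pi^{-1}(t(X)t(X)^*)\big).
$$
If $\pi$ is faithful, the second entry is the ideal of covariance of $\psi$.

\begin{thm}[{\cite[Section 11, in particular Prop.~11.9]{Kat}}]\label{katsura}
The map $N\mapsto\omega(N)$ is an order isomorphism from the gauge-invariant
ideals of $\TT$ onto the $T$-pairs. If $N$ is gauge-invariant and
$\omega(N)=(I,I')$, then $I$ is $X$-invariant, $q_I(I')\subset J_{X/XI}$, and
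canonically $\TT/N\cong\OO(q_I(I'),X/XI)$. For $J\subset J_X$ the quotient
$\OO(J,X)$ corresponds to $(\{0\},J)$; thus $A\cap XX^*=J$ in $\OO(J,X)$.
\end{thm}

For an arbitrary ideal $J\subset J(X)$ let $J_\infty$ be the closed union of the
ideals $J_0=\{0\}$, $J_{k+1}=\{a\in J:aX\subset XJ_k\}$. By \cite[Thm.~5.4]{KL},
$$
\OO(J,X)\cong\OO(q_{J_\infty}(J),X/XJ_\infty)\quad\text{and}\quad
q_{J_\infty}(J)\subset J_{X/XJ_\infty}.
$$
So $\OO(J,X)$ corresponds to the pair $(J_\infty,J)$, and the assumption
$J\subset J_X$ made in several places below costs no generality.

\subsection{Pure states and derivable automorphisms}

For a pure state $f$ of a $C^*$-algebra let $(\pi_f,H_f,\Omega_f)$ be its GNS
triple and
$$
S_f:=\{a:0\leq a\leq1,\ f(a)=1\}.
$$
We call an automorphism \emph{derivable} if it equals $e^\delta$ for a bounded
$^*$-derivation $\delta$. The following facts are classical.
\begin{itemize}
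\item[(F1)] Let $\pi_j$ be finitely many pairwise inequivalent irreducible
representations, and let $T_j$ be self-adjoint operators on finite-dimensional
subspaces $V_j$ of their spaces. There is a self-adjoint $b$ with
$\pi_j(b)|_{V_j}=T_j$ for all $j$ (Kadison's transitivity theorem
\cite[2.8.3]{Dix}). By functional calculus we may take $\|b\|=\max_j\|T_j\|$.
\item[(F2)] A pure state $f$ is the only state equal to $1$ on $S_f$; this follows
from excision \cite[Prop.~2.2]{AAP}.
\item[(F3)] Pure states at distance less than $2$ are equivalent
\cite[3.13.4]{Ped}.
\item[(F4)] An automorphism $\theta$ with $\|\theta-\id\|<2$ is derivable (Kadison
and Ringrose). A derivable automorphism of a simple $C^*$-algebra is implemented
by a unitary multiplier (Sakai). See \cite[Sections 8.6, 8.7]{Ped}.
\end{itemize}
The next lemma is a standard piece of Arveson's spectral theory, cf.\
\cite[Ch.~8]{Ped}.

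\begin{lem}\label{shrink}
Let $\theta$ be a derivable automorphism of $C\neq\{0\}$ and let $\eps>0$. There is
a nonzero hereditary subalgebra $C'=\theta(C')$ of $C$ with
$\|\theta|_{C'}-\id\|\leq\eps$.
\end{lem}
\begin{Proof}
Write $\theta=e^\delta$. Let $C[a,b]$ denote the spectral subspaces of the group
$(e^{s\delta})_{s\in\mathbb R}$, and let $r$ be the maximum of its spectrum, which
is compact and symmetric. Then $V:=C[r-\eps,r]\neq\{0\}$, and $C':=VCV^*$ is a
nonzero hereditary subalgebra invariant under the group. Since
$VC\subset C[-r,r]$ and $V^*=C[-r,-r+\eps]$, we have $C'\subset C[-2r,\eps]$. As
$C'$ is self-adjoint, $C'\subset C[-\eps,\eps]$. Bernstein's inequality gives
$\|\delta|_{C'}\|\leq\eps$, and the assertion follows.
\end{Proof}

\section{Ideals and circle actions}\label{circle}

Throughout this section $D$ is any $C^*$-algebra with a continuous circle action
$\gamma$.

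\subsection{Prime ideals}

We begin with a compactness argument familiar from the theory of compact group
actions.

\begin{lem}\label{prime}
Let $Q$ be a prime ideal and $M$ an ideal of $D$ with $M^\circ\subset Q$. Then
$\gamma_\lambda(M)\subset Q$ for some $\lambda\in\T$. If moreover $Q\subset M$,
then $M=Q$.
\end{lem}
\begin{Proof}
Suppose that no $\gamma_\lambda(M)$ lies in $Q$. For each $\lambda$ choose a
positive $a_\lambda\in M$ with $\|\gamma_\lambda(a_\lambda)+Q\|=1$. The ideal
$M_\lambda$ generated by $(\gamma_\lambda(a_\lambda)-\frac12)_+$ is not contained
in $Q$. It is contained in $\gamma_\mu(M)$ whenever
$\|\gamma_\mu(a_\lambda)-\gamma_\lambda(a_\lambda)\|<\frac12$. By compactness of
$\T$, a finite intersection of the $M_\lambda$ lies in $M^\circ\subset Q$. This
contradicts primeness.

If $Q\subset M$, then $\gamma_\lambda(Q)\subset\gamma_\lambda(M)\subset Q$. The set
$\{\mu:\gamma_\mu(Q)\subset Q\}$ is a closed subsemigroup of $\T$, hence a group.
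Therefore $M\subset\gamma_{\bar\lambda}(Q)\subset Q$.
\end{Proof}

\subsection{Central unitaries of approximate degree $n$}

In the minimal case, Olesen and Pedersen \cite{OP} obtain from a nontrivial ideal
a central unitary multiplier of nonzero degree. We prove an approximate substitute
that needs neither minimality nor separability. Step~3 imitates the proof of the
Dauns-Hofmann theorem by Elliott and Olesen \cite{EO}.

\begin{prop}\label{central}
Suppose that $D$ has an ideal $N\neq\{0\}$ with $N^\circ=\{0\}$, and let $\eps>0$.
There exist $n\geq1$, a nonzero invariant ideal $K$, a representation of $D$ on a
Hilbert space $H$ which is faithful on $K$, and a unitary $z$ on $H$ commuting
with this representation, with the following property. For every positive
contraction $e\in K\cap D_0$ there is $d\in K\cap D_n$ such that
$\|ze-d\|\leq\eps$ on $H$.
\end{prop}
\begin{Proof}
\emph{Step 1.} Fix $a\in N$ positive of norm one. For $P\in\Prim D$ define
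$F_P\in C(\T)$ by $F_P(\lambda)=\|\gamma_\lambda(a)+P\|$. Then
\begin{equation}\label{F}
|F_P(\lambda)-F_P(\mu)|\leq\|\gamma_\lambda(a)-\gamma_\mu(a)\|,\qquad
F_{\gamma_\mu(P)}(\lambda)=F_P(\bar\mu\lambda).
\end{equation}
Thus the functions $F_P$ are equicontinuous and form a relatively compact subset
of $C(\T)$. Each map $P\mapsto F_P(\lambda)$ is lower semicontinuous. Applying
this at the points of a fine finite net in $\T$, we get for all $P$ and $\eta>0$
\begin{equation}\label{lsc}
F_{P'}\geq F_P-\eta\ \text{ on }\T\quad\text{for all $P'$ in a neighbourhood of }P.
\end{equation}
Hence $\{P:\min F_P>0\}$ is open and invariant. None of its points contains $N$,
so the corresponding ideal lies in $N^\circ=\{0\}$. It follows that every $F_P$
has a zero.

\emph{Step 2.} Put $m(P)=\int_\T F_P$ (normalized Haar measure) and
$s=\sup_P m(P)>0$. The closure of $\{F_P:m(P)\geq s/2\}$ is compact. It consists of
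nonconstant real functions, since each has a zero and integral at least $s/2$.
Therefore there is $c>0$ such that the Fourier coefficients satisfy
$$
\sup_{k\geq1}|\widehat F_P(k)|>2c\qquad\text{whenever } m(P)\geq s/2 .
$$
Let $\eta=\min\{s/2,\,c/3,\,c\eps/12\}$. The set $W_0=\{P:m(P)>s-\eta\}$ is
nonempty, open and invariant. For $P\in W_0$ choose an open neighbourhood
$V_P\subset W_0$ as in \eqref{lsc}. For $P'\in V_P$ we have
$|F_{P'}-F_P|\leq F_{P'}-F_P+2\eta$, and so
\begin{equation}\label{L1}
\int_\T|F_{P'}-F_P|\leq m(P')-m(P)+2\eta<3\eta .
\end{equation}
Fix $P_0\in W_0$ and $n\geq1$ with $|\widehat F_{P_0}(n)|>2c$. Put
$g(P)=\widehat F_P(n)$ and $W=\bigcup_\mu\gamma_\mu(V_{P_0})\subset W_0$. By
\eqref{F}, $g(\gamma_\mu(P))=\bar\mu^ng(P)$. Together with \eqref{L1} this gives
$|g|>c$ on $W$. The function $z=g/|g|$ on $W$ therefore satisfies
\begin{equation}\label{z}
z(\gamma_\mu(P))=\bar\mu^nz(P),\qquad
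|z(P')-z(P)|\leq 6\eta/c\leq\eps/2\quad(P'\in V_P\cap W).
\end{equation}

\emph{Step 3.} Let $K$ be the invariant ideal with $\Prim K=W$. Let $H$ be the
direct sum of irreducible representations of $D$, one with kernel $P$ for each
$P\in W$, and let $z$ act on the summand $P$ as the scalar $z(P)$. Choose a finite
$\eps/2$-net $\{\zeta_j\}$ in $\T$. By \eqref{z}, the interiors $W_j$ of the sets
$\{P\in W:|z(P)-\zeta_j|\leq\eps\}$ cover $W$. Thus $K$ is the sum of the
corresponding ideals, and $e=\sum_je_j$ with $e_j\geq0$ in the $j$-th ideal
\cite[1.5.9]{Ped}. Put $d'=\sum_j\zeta_je_j$. For scalars $c_j$ one has
$\|\sum c_je_j\|\leq\max|c_j|\,\|\sum e_j\|$. Hence for $P\in W$
$$
\|z(P)e-d'+P\|=\Big\|\sum_{j:\,P\in W_j}(z(P)-\zeta_j)e_j+P\Big\|\leq\eps .
$$
Since $e$ is fixed by $\gamma$, the first formula in \eqref{z} yields
$$
\|z(P)e-\bar\lambda^n\gamma_\lambda(d')+P\|
=\|z(\gamma_{\bar\lambda}(P))e-d'+\gamma_{\bar\lambda}(P)\|\leq\eps .
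$$
So $d=\int_\T\bar\lambda^n\gamma_\lambda(d')\,d\lambda$ is as required.
\end{Proof}

\section{Reduction to reversible ideals}\label{red}

In this section $J$ is an ideal in $J_X$ and $D=\OO(J,X)$. The unitary of
Proposition~\ref{central} is related to the whole fixed point algebra $D_0$. Our
aim is to bring this information down to $A$ and $X$.

\subsection{Reversible ideals}

\begin{defn}
An $X$-invariant ideal $I$ of $A$ is \emph{reversible} if $IX$ is an equivalence
bimodule over $I$. That is, $\langle IX,IX\rangle=I$ and the left action maps $I$
isomorphically onto $\KK(IX)$.
\end{defn}

The following observation is close to those in \cite[Section 8]{CKO}.

\begin{lem}\label{rev}
Let $I\subset J$ be $X$-invariant, $Y=IX$ and $n\geq1$. Then $IX^n=Y^n$, and the
following conditions are equivalent:
\begin{itemize}
\item[(i)] $I$ is reversible;
\item[(ii)] $Y^*Y=YY^*=I$ in $D$;
\item[(iii)] $Y^n$ is an equivalence bimodule over $I$.
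\end{itemize}
If they hold, then $ID_0I=I$ and $ID_kI=Y^k$ for $k\geq1$.
\end{lem}
\begin{Proof}
Invariance gives $Y=YI$, hence $IX^n=Y^n$ and $Y^{*n}Y^n\subset Y^*Y\subset I$.
From $I\subset J\subset XX^*$ we get $I\subset YY^*$, and by induction
$I\subset YY^*\subset Y^nY^{*n}$. Left multiplication identifies $Y^nY^{*n}$ with
$\KK(Y^n)$. Thus (iii) says that $Y^{*n}Y^n=Y^nY^{*n}=I$. This implies (ii) by the
above inclusions, and it follows from (ii) by induction. Condition (i) is the case
$n=1$. The last assertion holds because $IX^rX^{*s}I=Y^rY^{*s}$, where $Y^0=I$.
\end{Proof}

Let $I\subset J$ be reversible and let $C$ be a hereditary subalgebra of $I$. By
the lemma, $E=CDC$ is a gauge-invariant hereditary subalgebra of $D$ with
\begin{equation}\label{corner}
E_0=C,\qquad E_k=CX^kC\quad(k\geq1).
\end{equation}
For $\theta\in\Aut C$ we denote by ${}_\theta C$ the Hilbert module $C$ with left
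action given by $\theta$.

\subsection{Reduction theorem}

\begin{thm}\label{reduction}
Suppose that $\OO(J,X)$ has an ideal $N\neq\{0\}$ with $N^\circ=\{0\}$, and let
$0<\eps\leq1/5$. There exist a nonzero reversible ideal $I\subset J$ and $n\geq1$
such that:
\begin{itemize}
\item[(a)] for every nonzero $\sigma$-unital hereditary subalgebra $C$ of $I$ we
have $CX^{\otimes n}C\cong{}_\theta C$ for some $\theta\in\Aut C$ with
$\|\theta-\id\|\leq8\eps<2$;
\item[(b)] for every pure state $f$ of $I$, the representation of $I$ on
$IX^{\otimes n}\otimes_IH_f$ is equivalent to $\pi_f$.
\end{itemize}
\end{thm}
\begin{Proof}
Take $n,K,H,z$ from Proposition~\ref{central} applied with $\eps/2$. Put
$K_j=K\cap D_j$ and $\rho=2\eps+\eps^2<1$.

\emph{Step 1: $K=X^mK$ for all $m\geq1$.} For a positive contraction $e\in K_0$ and
the corresponding $d\in K_n$ we have $\|e^2-dd^*\|\leq\rho$. So the quotient of
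$K_0$ by its ideal $K_nK_n^*$ has no positive element of norm one, that is,
$K_0=K_nK_n^*$. As $D_n$ is spanned by the $X^{n+j}X^{*j}$, we obtain
$K=K_0K\subset D_nK\subset XK\subset K$. Now iterate.

\emph{Step 2: construction of $I$.} The $C^*$-algebras
$B_k=\overline{A+XX^*+\dots+X^kX^{*k}}$ increase and have dense union in $D_0$.
Hence $K\cap B_k\neq\{0\}$ for some $k$. By functional calculus there are positive
contractions $e,b\in K\cap B_k$ with $eb=b\neq0$. After enlarging $k$ we find
$$
w\in\sum_{j=0}^kX^{n+j}X^{*j}\quad\text{with}\quad\|ze-w\|\leq\eps\ \text{ on }H.
$$
For $m>k$ put $Z_m=bX^m\subset K\cap X^m$. By Step 1, $Z_mK=bK\neq\{0\}$. Let $I$
be the closed span of the spaces $Z_m^*Z_m$, $m>k$. It is a nonzero ideal of $A$
contained in $K$. Since $Z_mX\subset Z_{m+1}$, we have $X^*IX\subset I$, so $I$ is
$X$-invariant. Put $Y=IX$. Then $Y=YI$ and $Y^n=IX^n$.

The ideal $I$ has an approximate unit $(e_\nu)$ of positive contractions of the
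form
$$
e_\nu=\sum_i\xi_i^*\xi_i\quad\text{(finite sum)},\qquad\xi_i\in\bigcup_{m>k}Z_m .
$$
Indeed, given finitely many $\eta_i\in\bigcup_m Z_m$ and $r>0$, let
$s=\sum\eta_i^*\eta_i$ and $\xi_i=\eta_i(s+r)^{-1/2}$. Then
$\sum\xi_i^*\xi_i=s(s+r)^{-1}$ and $\|\eta_i-\eta_is(s+r)^{-1}\|^2\leq r/4$.

Put $y_\nu=\sum_i\xi_i^*w\xi_i$. For $m>k$ we have $X^{*m}wX^m\subset X^n$, and
$\xi_i\in\xi_iI$. Thus $y_\nu\in IX^n$. As $e\xi_i=\xi_i$, we conclude that
\begin{equation}\label{y}
y_\nu\in Y^n,\qquad
\|ze_\nu-y_\nu\|=\Big\|\sum_i\xi_i^*(ze-w)\xi_i\Big\|\leq\eps .
\end{equation}

\emph{Step 3: $I$ is reversible.} Let $T\in IDI\subset K$. Since $z$ commutes with
$T$ and $e_\nu Te_\nu\to T$, inequality \eqref{y} gives
\begin{equation}\label{near}
\limsup_\nu\|y_\nu^*Ty_\nu-T\|\leq\rho\|T\|,\qquad
\limsup_\nu\|y_\nu Ty_\nu^*-T\|\leq\rho\|T\|.
\end{equation}
By Riesz's lemma, closed subspaces $V\subset V'$ coincide if
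$\dist(T,V)\leq\rho\|T\|$ for all $T\in V'$. Take first $V=Y^*Y\subset I$ and
$V'=\overline{I+YY^*}$. We have $V'Y^n\subset Y^n$, so
$y_\nu^*V'y_\nu\subset Y^{*n}Y^n\subset V$. By \eqref{near}, $V=V'$. This means
that $Y^*Y=I$ and $YY^*\subset I$. It follows that
$y_\nu Iy_\nu^*\subset Y^nY^{*n}\subset YY^*$, and a second use of \eqref{near}
gives $YY^*=I$. In particular $I\subset A\cap XX^*=J$, and $I$ is reversible by
Lemma~\ref{rev}.

\emph{Step 4: proof of (a).} Put $E=CDC$. Choose positive $h_1,h_2,\ldots\in C$
with $\sum_lh_l^2=1$ strictly, and indices $\nu_l$ with
$\|h_le_{\nu_l}h_l-h_l^2\|\leq2^{-l}\eps$. The $y_\nu$ are bounded and $CE=E$, so
the series
$$
v=\sum_{l}h_ly_{\nu_l}h_l
$$
converges strictly in the multiplier algebra $M(E)$, and
$\gamma_\lambda(v)=\lambda^nv$. The algebra $M(E)$ acts faithfully on the subspace
$CH$, which reduces $z$. On this subspace
$$
\|v-z\|\leq\Big\|\sum_lh_l(y_{\nu_l}-ze_{\nu_l})h_l\Big\|
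+\sum_l\|h_le_{\nu_l}h_l-h_l^2\|\leq2\eps .
$$
So $v$ is invertible and $\|1-|v|\|\leq2\eps$. The unitary $u=v|v|^{-1}\in M(E)$
satisfies $\gamma_\lambda(u)=\lambda^nu$ and $\|u-z\|\leq4\eps$. By
\eqref{corner}, $uC=CX^nC$, and $\theta(c):=u^*cu$ is an automorphism of $C$. As
$z$ commutes with $C$, we have $\|\theta-\id\|\leq8\eps$. The map $c\mapsto uc$ is
an isomorphism ${}_\theta C\cong CX^nC$.

\emph{Step 5: proof of (b).} Choose $h\in S_f$ and apply Step 4 to $C=hIh$. The
representation of $I$ on $Y^n\otimes_IH_f$ is irreducible, because $Y^n$ is an
equivalence bimodule. The unit vector $uh\otimes\Omega_f$ defines on $C$ the state
$c\mapsto f(h\theta(c)h)=f(\theta(c))$. By (F3) this state is equivalent to the
pure state $f|_C$. An irreducible representation of $I$ that does not vanish on a
hereditary subalgebra is determined by its restriction to that subalgebra
\cite[Section 4.1]{Ped}. This proves (b).
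\end{Proof}

\begin{rem}
Mukohara and Suzuki also use Riesz's lemma to turn a near inclusion into an
equality. They do so in the proof of \cite[Thm.~3.5]{MS}, for a minimal
correspondence cut down by a projection.
\end{rem}

\section{Isomorphism theorem and spectra}\label{spectra}

We show that every prime ideal of $\TT$ which is not gauge-invariant is determined
by states of a special kind. These states, in turn, are detected by spectra of
elements of $X$.

\subsection{Cycles and their states}

\begin{defn}
A \emph{cycle} of length $p\geq1$ consists of pairwise inequivalent pure states
$f_j$ of $A$, $j\in\Z/p$, and an element $y\in X$ with $\|y\|\leq1$, such that
\begin{itemize}
\item[(c1)] $f_j(y^*ay)=f_{j+1}(a)$ for all $a\in A$ and $j\in\Z/p$;
\item[(c2)] for $0<j<p$ the representation of $A$ on
$X^{\otimes j}\otimes_AH_{f_0}$ does not contain $\pi_{f_0}$.
\end{itemize}
A state $\tau$ of $\TT$ with $\tau|_A=f_0$ and $\tau(y^p)=1$ is a
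\emph{cycle state} attached to this cycle.
\end{defn}

For $A=\mathbb C$ these are the well-known Cuntz states, and the proof of their
uniqueness carries over.

\begin{lem}\label{onestate}
At most one state is attached to a given cycle.
\end{lem}
\begin{Proof}
Let $\tau$ be such a state and $\Omega$ its GNS vector. The subspaces
$A\Omega\ni\Omega$ and $X^j\Omega$ are $A$-invariant. They carry $\pi_{f_0}$ and
the representation in (c2), respectively. So they are orthogonal for $0<j<p$, and
then $\tau(X^j)=\{0\}$. Thus the cycle determines $\tau$ on $X^0,\dots,X^{p-1}$.

Since $y^p$ is a contraction with $\tau(y^p)=1$, we have $y^p\Omega=\Omega$. Let
$T\in X^rX^{*s}$. Choose $l$ with $lp>s$, and write $r-s+lp=kp+j$ with $k\geq0$
and $0\leq j<p$. Then $y^{*kp}Ty^{lp}\in X^j$ and $\tau(T)=\tau(y^{*kp}Ty^{lp})$.
Such elements $T$ span a dense subspace of $\TT$.
\end{Proof}

Fix a cycle. By (F1) there is a self-adjoint $b\in A$ with
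$\pi_{f_j}(b)\Omega_{f_j}=(j+1)\Omega_{f_j}$ for $0\leq j<p$. Functional calculus
gives pairwise orthogonal elements $c_j\in S_{f_j}$. For a representation of $\TT$
on $H$ put
$$
H(j):=\{\xi\in H:a\xi=\xi\text{ for all }a\in S_{f_j}\}.
$$
These subspaces are pairwise orthogonal, because the $c_j$ are. By (F2), a unit
vector lies in $H(j)$ exactly when it defines the state $f_j$ on $A$. If
$\xi\in H(j)$ and $a\in S_{f_{j+1}}$, then (c1) gives
$\langle ay\xi,y\xi\rangle=\|\xi\|^2\geq\|y\xi\|^2$. Therefore
\begin{equation}\label{shift}
y\text{ maps }H(j)\text{ isometrically into }H(j+1).
\end{equation}

\begin{lem}\label{transfer}
Let $M,M'$ be ideals of $\TT$ such that $1\in\spec(x+M')$ implies
$1\in\spec(x+M)$, for all $x\in X$ with $\|x\|\leq1$. Then every cycle state
$\tau$ that vanishes on $M'$ vanishes on $M$.
\end{lem}
\begin{Proof}
The set $S=\bigcap_jS_{f_j}$ is convex and contains $\sum_jc_j$. The GNS vector
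$\Omega$ of $\tau$ lies in $H(0)$ and is fixed by $y^p$. By \eqref{shift}, the
vector $\sum_{j=0}^{p-1}y^j\Omega$ is nonzero, and it is fixed by $y$ and by $S$.
Hence for every $a\in S$ we have $1\in\spec(ya+M')$, and so $1\in\spec(ya+M)$.

Let $\Sigma_a$ be the weak$^*$ compact set of positive contractive functionals on
$\TT$ that vanish on $M$ and take the value $1$ at $ya$. It is nonempty, since the
spectrum of an element lies in its numerical range. Moreover
$\Sigma_{(a+a')/2}=\Sigma_a\cap\Sigma_{a'}$. So some state belongs to all the
$\Sigma_a$, $a\in S$. Its GNS representation annihilates $M$, and its cyclic
vector $\xi$ satisfies $ya\xi=\xi$ for $a\in S$. A positive contraction fixes every
vector whose norm it preserves. Therefore $a\xi=\xi$ for $a\in S$, and $y\xi=\xi$.

Put $\xi_j=c_j\xi$, so that $\xi=\sum_j\xi_j$. For $d\in S_{f_j}$ the element
$c_jdc_j+\sum_{i\neq j}c_i$ belongs to $S$. Hence $c_jd\xi_j=\xi_j$, which forces
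$d\xi_j=\xi_j$. Thus $\xi_j\in H(j)$. Now $y\xi=\xi$ and \eqref{shift} give
$y\xi_j=\xi_{j+1}$. Consequently $\xi_0\neq0$ and $y^p\xi_0=\xi_0$. The vector
state of $\xi_0/\|\xi_0\|$ is attached to our cycle and vanishes on $M$. By
Lemma~\ref{onestate} it equals $\tau$.
\end{Proof}

\begin{prop}\label{enough}
Let $Q$ be a prime ideal of $\TT$ which is not gauge-invariant. If an ideal $M$ is
annihilated by all cycle states that vanish on $Q$, then $M\subset Q$.
\end{prop}
\begin{Proof}
By Theorem~\ref{katsura}, $D:=\TT/Q^\circ$ has the form $\OO(J',X')$, where $X'$ is
a quotient of $X$ over $A'=A/(A\cap Q)$ and $J'\subset J_{X'}$. The prime ideal
$N=Q/Q^\circ$ of $D$ is nonzero and $N^\circ=\{0\}$. Let $I\subset A'$ be the
reversible ideal given by Theorem~\ref{reduction}, and put $Y=IX'$. By
\eqref{core}, $I\cap N=\{0\}$. We claim that every pure state $f$ of $I$ is
induced by a cycle state that vanishes on $Q$.

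Induction by $Y$ permutes the classes of irreducible representations of $I$. By
Theorem~\ref{reduction}(b) the class of $\pi_f$ has a finite least period $p$. So
the representations of $I$ on $H_j=Y^j\otimes_IH_f$, $0\leq j<p$, are irreducible
and pairwise inequivalent, and $Y\otimes_IH_j\cong H_{j+1}$ for $j\in\Z/p$. Choose
unit vectors $\Omega_j\in H_j$ with $\Omega_0=\Omega_f$, and let
$\zeta_j\in Y\otimes_IH_j$ correspond to $\Omega_{j+1}$. The linking algebra
$\KK(Y\oplus I)$ acts irreducibly and inequivalently on the spaces
$(Y\otimes_IH_j)\oplus H_j$. By (F1) it contains a self-adjoint contraction that
interchanges $\zeta_j\oplus0$ and $0\oplus\Omega_j$ for every $j$. Its corner
$y'\in Y$ satisfies
$$
\|y'\|\leq1,\qquad y'\otimes\Omega_j=\zeta_j\quad(j\in\Z/p).
$$
Lift $y'$ to $y\in X$ with $\|y\|\leq1$, see \cite[Section 1]{Kat}. Extend the
representations $H_j$ from $I$ to $A'$, and let $f_j$ be the pure state of $A$
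defined by $\Omega_j$. The displayed formula gives (c1). The subspace of
$X^{\otimes j}\otimes_AH_f=X'^{\otimes j}\otimes_{A'}H_f$ on which $I$ acts
nondegenerately is $H_j$, and this gives (c2). So we have a cycle.

Since $I\cap N=\{0\}$, the state $f$ extends to a state of $D/N=\TT/Q$. In its GNS
representation $H(0)\neq\{0\}$. By \eqref{shift}, $y^p$ restricts to an isometry of
$H(0)$, so it has there an approximate eigenvalue of modulus one. After
multiplying $y$ by a scalar of modulus one we may assume that this eigenvalue is
$1$. Any weak$^*$ limit point of the corresponding vector states is a cycle state
that vanishes on $Q$ and induces $f$. This proves the claim.

Put $L=(M+Q)/Q^\circ\supset N$. By the claim and the assumption on $M$, all pure
states of $I$ vanish on $L\cap I$, so $L\cap I=\{0\}$. The fixed point algebra of
$IDI$ is $I$, hence $L^\circ\cap IDI=\{0\}$. It follows that
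$L^\circ\cdot DID=\{0\}$. As $N$ is prime and does not contain $I$, we get
$L^\circ\subset N\subset L$. By Lemma~\ref{prime}, $L=N$, that is, $M\subset Q$.
\end{Proof}

\subsection{Isomorphism Theorem}

\begin{thm}[\textbf{Isomorphism Theorem}]\label{iso}
Let $\psi=(\pi,t)$ and $\psi'=(\pi',t')$ be arbitrary representations of a
$C^*$-correspondence $X$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the assignments $\pi(a)\mapsto\pi'(a)$, $t(x)\mapsto t'(x)$ define a
homomorphism $C^*(\psi)\to C^*(\psi')$;
\item[(ii)] $\omega(\psi)\subset\omega(\psi')$, and
$\spec t'(x)\subset\spec t(x)$ for all $x\in X$;
\item[(iii)] $\omega(\psi)\subset\omega(\psi')$, and $1\in\spec t'(x)$ implies
$1\in\spec t(x)$ whenever $\|x\|\leq1$.
\end{itemize}
In particular, $C^*(\psi)$ and $C^*(\psi')$ are canonically isomorphic if and only
if $\omega(\psi)=\omega(\psi')$ and $\spec t(x)=\spec t'(x)$ for all $x\in X$.
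\end{thm}
\begin{Proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii),
and put $M=\ker\psi$, $M'=\ker\psi'$. It suffices to show that every primitive
ideal $Q\supset M'$ contains $M$. By Theorem~\ref{katsura},
$M^\circ\subset (M')^\circ\subset Q$. If $Q$ is gauge-invariant, then $M\subset Q$
by Lemma~\ref{prime}. If it is not, then $M\subset Q$ by Lemma~\ref{transfer} and
Proposition~\ref{enough}.
\end{Proof}

\begin{cor}\label{rotation}
Let $J$ be any ideal in $J(X)$. A representation $\psi=(\pi,t)$ of $X$ yields an
isomorphism $\OO(J,X)\cong C^*(\psi)$ if and only if $\omega(\psi)=(J_\infty,J)$
and $\spec t(x)$ is invariant under rotations about $0$ for every $x\in X$.
\end{cor}
\begin{Proof}
Necessity follows from the existence of the gauge action. Conversely, if the
spectra are rotation invariant, Theorem~\ref{iso} shows that $(\pi,t)$ and
$(\pi,\lambda t)$ have the same kernel for all $\lambda\in\T$. So $\ker\psi$ is
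gauge-invariant, and Theorem~\ref{katsura} identifies it.
\end{Proof}

\begin{rem}
Theorem~\ref{iso} says that the $T$-pair and the function $x\mapsto\spec(x+N)$
determine an ideal $N$, and that they detect all inclusions between ideals. We do
not describe which functions occur.
\end{rem}

\section{Uniqueness property}\label{uniq}

Let $J\subset J_X$ and $D=\OO(J,X)$. Following \cite{CKO}, we say that $(X,J)$ has
the \emph{uniqueness property} if every faithful representation of $X$ with ideal
of covariance $J$ integrates to a faithful representation of $D$. By
Theorem~\ref{katsura}, this means that $N^\circ\neq\{0\}$ for every nonzero ideal
$N$ of $D$. For $J=J_X$ it means that every nonzero ideal of $D$ meets $A$.

\subsection{Proper acyclicity}

Recall from \cite[Def.~8.1]{CKO} that $X$ is \emph{$J$-acyclic} if there is no
nonzero $X$-invariant ideal $I\subset J$ with $IX^{\otimes n}\cong I$ for some
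$n\geq1$. We strengthen this in the way that Elliott's proper outerness \cite{Ell}
strengthens outerness.

\begin{defn}\label{proper}
The correspondence $X$ is \emph{properly $J$-acyclic} if
$$
CX^{\otimes n}C\not\cong{}_\theta C
$$
for every nonzero hereditary subalgebra $C$ of a reversible ideal $I\subset J$,
every $n\geq1$ and every derivable automorphism $\theta$ of $C$.
\end{defn}

\begin{thm}[\textbf{Uniqueness Theorem}]\label{unique}
For any $C^*$-correspondence $X$ and any ideal $J\subset J_X$ the following
conditions are equivalent:
\begin{itemize}
\item[(i)] $(X,J)$ has the uniqueness property;
\item[(ii)] $X$ is properly $J$-acyclic.
\end{itemize}
They imply the next condition, and are equivalent to it when $J$ is separable:
\begin{itemize}
\item[(iii)] there is no nonzero $X$-invariant ideal $I\subset J$ such that
$IX^{\otimes n}\cong{}_\theta I$ for some $n\geq1$ and some $\theta\in\Aut I$ with
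$\|\theta-\id\|<2$.
\end{itemize}
\end{thm}
\begin{Proof}
Theorem~\ref{reduction}(a) and (F4) give (ii)$\Rightarrow$(i). If $J$ is separable
we may take $C=I$ there, which gives (iii)$\Rightarrow$(i). Lemma~\ref{rev} and
(F4) give (ii)$\Rightarrow$(iii).

It remains to prove (i)$\Rightarrow$(ii). This part concerns equivalence bimodules
only and belongs to the circle of ideas of \cite{OP}, \cite{KM}; we give a direct
argument. Suppose that $w:{}_\theta C\to CX^nC$ is an isomorphism of the kind
excluded in Definition~\ref{proper}. It restricts to an isomorphism
${}_\theta C'\to C'X^nC'$ for each hereditary subalgebra $C'=\theta(C')$. By
Lemma~\ref{shrink} we may therefore assume that $\|\theta-\id\|\leq\eps:=1/(2n)$.

Put $E=CDC$ and recall \eqref{corner}. The elements $w(c_1)w(c_2)^*$ and
$\theta^{-1}(c_1c_2^*)$ of $C$ act in the same way on $E_n\cong{}_\theta C$, so
they are equal. Hence $E_nE_n^*=C$ and $E_nE=E$. Thus $u(cx):=w(c)x$, for $c\in C$
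and $x\in E$, defines a unitary $u\in M(E)$ with
$$
\gamma_\lambda(u)=\lambda^nu,\qquad u^*cu=\theta(c)\quad(c\in C).
$$
In particular the spectrum of $u$ is $\T$, and $uE_j=E_{j+n}=E_ju$. Let $G$ be the
closed span of the spaces $Cu^k$, $k\in\Z$. In view of the gauge action, $G$ is
the crossed product of $C$ by $\Ad u$. Averaging over the $n$-th roots of unity is
a conditional expectation $E\to G$.

Let $\pi$ be an irreducible representation of $C$ on $H_0$. By (F3),
$\pi\circ\theta\cong\pi$, so $\pi$ extends to a representation of $G$ on $H_0$.
Inducing through the expectation, we obtain a nondegenerate representation
$\sigma_\pi$ of $E$ on
$$
H_0\oplus\dots\oplus H_{n-1},\qquad H_j=\sigma_\pi(E_j)H_0\cong E_j\otimes_CH_0 .
$$
Each $H_j$ reduces $\sigma_\pi(u)$; let $u_j$ be the restriction. Since $E_j$ is an
equivalence bimodule between two ideals of $C$, the space $H_j$ is zero or
irreducible under $C$. Kaplansky's density theorem gives
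$\|u_jT-Tu_j\|\leq\eps\|T\|$ for all bounded operators $T$ on $H_j$. Taking for
$T$ rank one operators built from approximate eigenvectors, we see that the
spectrum of $u_j$ has diameter at most $\eps$.

The points of $\T$ within distance $\eps$ of the spectrum of $\sigma_\pi(u)$ are
thus covered by $n$ arcs of length $2\pi\eps=\pi/n$. These arcs do not cover $\T$.
Composing $\sigma_\pi$ with a suitable $\gamma_\lambda$, we arrange that the
spectrum of $\sigma_\pi(u)$ has distance at least $\eps$ from $1$.

Let $\sigma=\bigoplus_\pi\sigma_\pi$, with one $\pi$ from each equivalence class.
Then $\sigma$ is faithful on $C$. It is not faithful on $E$, since $1$ lies in the
spectrum of $u$ but not in that of $\sigma(u)$. Let $N\subset DED$ be the ideal of
$D$ generated by $\ker\sigma$. As $E$ is hereditary, $N\cap E=\ker\sigma$. The
invariant ideal $N^\circ\cap E$ of $E$ meets $E_0=C$ trivially, so it is zero.
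Since $E$ is full in $DED$, we get $N^\circ=\{0\}$. As $N\neq\{0\}$, condition (i)
fails.
\end{Proof}

\subsection{Acyclicity, simplicity and prime ideals}

In two important cases the derivable automorphisms can be dispensed with.

\begin{cor}\label{plain}
Assume one of the following:
\begin{itemize}
\item[(a)] the ideal $J\cap\langle X,JX\rangle$ contains an essential ideal of
type~I;
\item[(b)] $\OO(J,X)$ has no nontrivial gauge-invariant ideals.
\end{itemize}
Then $(X,J)$ has the uniqueness property if and only if $X$ is $J$-acyclic. In
particular, for $A\neq\{0\}$, the algebra $\OO(J,X)$ is simple if and only if $X$
is $J$-acyclic and the only $T$-pairs containing $(\{0\},J)$ are $(\{0\},J)$ and
$(A,A)$.
\end{cor}
\begin{Proof}
Necessity of acyclicity is contained in Theorem~\ref{unique}. Suppose that the
uniqueness property fails, and take $I$, $n$ and $Y=IX$ from
Theorem~\ref{reduction}. For an ideal $L$ of $I$ put $L_j=Y^{*j}LY^j$, so that
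$LY^j=Y^jL_j$. By Theorem~\ref{reduction}(b), $L_n=L$. Thus we have an action of
$\Z/n$ on the ideal lattice of $I$.

We first find a nonzero hereditary subalgebra $C\subset I$ with $CY^nC\cong C$. In
case (a), note that $I=Y^*Y\subset J\cap\langle X,JX\rangle$. So $I$ has a nonzero
commutative $\sigma$-unital hereditary subalgebra $C$. The automorphism in
Theorem~\ref{reduction}(a) is then the identity.

In case (b), if $L=L_1$, then $DLD$ is a gauge-invariant ideal which meets $I$ in
$L$, by Lemma~\ref{rev}. So $L$ is $\{0\}$ or $I$. Hence $\bigcap_jP_j=\{0\}$ for
every $P\in\Prim I$, and each primitive ideal contains a translate of each other
one. An ideal cannot properly contain its own translate, because the group is
finite. So $\Prim I$ is a single finite orbit without proper inclusions, and $I$
is a finite direct sum of simple algebras. Let $C$ be a nonzero $\sigma$-unital
hereditary subalgebra of one summand. Theorem~\ref{reduction}(a) and (F4) give
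$CY^nC\cong C$.

Call an ideal $L$ of $I$ \emph{periodic} if $LY^n\cong L$. The ideal $L=ICI$ is
periodic, since $LY^n\cong IC\otimes_CCY^nC\otimes_CCI$. So are its translates,
since $L_jY^n\cong(LY^j)^*\otimes_LLY^n\otimes_LLY^j$. Subideals and finite
orthogonal sums of periodic ideals are periodic. Choose $F\subset\Z/n$ of the
largest cardinality such that $L'=\bigcap_{j\in F}L_j\neq\{0\}$. Any two translates
of $L'$ are equal or orthogonal. Their sum is a nonzero $X$-invariant periodic
ideal in $J$. So $X$ is not $J$-acyclic.

The last assertion follows from case (b) and Theorem~\ref{katsura}.
\end{Proof}

In general acyclicity is not sufficient. The reason is the classical phenomenon of
outer derivations, and we claim no novelty for the automorphism used to show this.

\begin{ex}\label{example}
Let $\mathbb K$ be the algebra of compact operators on $\ell^2$, let
$\widetilde{\mathbb K}=\mathbb K+\mathbb C1$, and let $q$ be a projection of
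infinite rank and corank. On the separable unital AF algebra
$A=\bigotimes_{k\geq1}\widetilde{\mathbb K}$ consider the automorphisms
$$
\alpha_s=\bigotimes_{k\geq1}\Ad\exp(is2^{-k}q),\qquad s\in\mathbb R .
$$
As $\|\alpha_s-\id\|\leq2|s|$, the automorphism $\alpha=\alpha_1$ is derivable. By
Theorem~\ref{unique}, the pair $({}_\alpha A,A)$ does not have the uniqueness
property.

Nevertheless ${}_\alpha A$ is $A$-acyclic. Otherwise some $\alpha^n$, $n\geq1$, is
implemented on a nonzero ideal $I$ by a unitary multiplier of $I$. The ideal $I$
meets some $\widetilde{\mathbb K}^{\otimes m}$, so it contains
$\mathbb K^{\otimes m}\otimes\bigotimes_{k>m}\widetilde{\mathbb K}$. Applying the
character of $\widetilde{\mathbb K}$ in all factors with $k>m+1$, we find that
$\alpha^n$ is implemented by a multiplier on
$\mathbb K^{\otimes m}\otimes\widetilde{\mathbb K}$. This algebra acts irreducibly
on $(\ell^2)^{\otimes(m+1)}$, so the multiplier is a scalar multiple of
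$\bigotimes_{k\leq m+1}\exp(in2^{-k}q)$. It follows that
$\exp(in2^{-m-1}q)\in\widetilde{\mathbb K}$. This is false, because
$n2^{-m-1}\notin2\pi\Z$.
\end{ex}

Applying Theorem~\ref{unique} to quotients, we can list the prime ideals. Call a
$T$-pair $(I,I')$ \emph{properly acyclic} if $X/XI$ is properly $q_I(I')$-acyclic.
Call it \emph{prime} if it differs from $(A,A)$ and is not the meet of two
strictly larger $T$-pairs. We identify ideals of $\OO(J,X)$ with their preimages
in $\TT$.

\begin{cor}
All ideals of $\OO(J,X)$ are gauge-invariant if and only if all $T$-pairs $(I,I')$
with $J\subset I'$ are properly acyclic. The map $Q\mapsto\omega(Q)$ sends the
prime ideals of $\OO(J,X)$ onto the prime $T$-pairs with $J\subset I'$. Each fibre
is one orbit of the gauge action. It is a point if the pair is properly acyclic,
and a quotient of $\T$ by a finite subgroup otherwise.
\end{cor}
\begin{Proof}
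The first assertion is Theorem~\ref{unique} applied to all quotients by
gauge-invariant ideals. If $Q$ is prime, then $Q^\circ$ is not an intersection of
two strictly larger gauge-invariant ideals, so $\omega(Q)$ is prime.

Let $D'$ be the quotient corresponding to a prime pair. By Zorn's lemma and
\eqref{core}, every ideal $N$ of $D'$ with $N^\circ=\{0\}$ lies in an ideal $Q$
maximal with this property. Such a $Q$ is prime, because
$(M_1\cap M_2)^\circ=M_1^\circ\cap M_2^\circ\neq\{0\}$ for
$M_1,M_2\supsetneq Q$. By the two parts of Lemma~\ref{prime}, all prime ideals $Q$
with $Q^\circ=\{0\}$ lie in one orbit. By Theorem~\ref{unique} they are zero
exactly when the pair is properly acyclic. Otherwise their stabilizer is a proper
closed subgroup of $\T$.
\end{Proof}

\subsection{Overview of uniqueness criteria}

Table~\ref{table} places Theorem~\ref{unique} among the earlier criteria.

\begin{table}[htb]
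\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
N. & setting & condition & status\\ \hline
1. & Hilbert bimodule, & topological freeness & necessary and\\
   & $A$ separable, $J=J_X$ & & sufficient \cite{KM}\\ \hline
2. & endomorphism, $A$ unital & topological freeness & sufficient \cite{KL}\\
   & & of the extension & \\ \hline
3. & $\langle X,JX\rangle$ liminal & $J$-acyclicity & necessary and\\
   & & & sufficient \cite{CKO}\\ \hline
4. & $\phi$ injective, $J=J_X$ & Condition (S) & sufficient \cite{ET}\\ \hline
5. & arbitrary & proper $J$-acyclicity & necessary and sufficient\\
   & & & (Theorem~\ref{unique})\\ \hline
\end{tabular}
\caption{Criteria for the uniqueness property}\label{table}
\end{center}
\end{table}

\section{Crossed products by endomorphisms}\label{endo}

Let $\alpha$ be an endomorphism of a unital $C^*$-algebra $A$, and let
$X=\alpha(1)A$ with left action given by $\alpha$. Representations $(\pi,U)$ of
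$(A,\alpha)$ give representations of $X$ by the formula $t(x)=U^*\pi(x)$. For $J$
orthogonal to $\ker\alpha$ the crossed product $C^*(A,\alpha,J)$ is $\OO(J,X)$; see
\cite[Subsection 4.4]{KL}.

\subsection{Spectra of weighted shifts and property $(*)$}

The adjoints of the operators $t(x)$ are exactly the weighted shifts $\pi(a)U$,
$a\in A$. Moreover $t(X)t(X)^*=U^*\pi(A)U$ and $U^*U\pi(a)=U^*\pi(\alpha(a))U$. So
the second entry of $\omega(\pi,t)$ is the ideal of covariance
$\{a:U^*U\pi(a)=\pi(a)\}$. By \cite[Thm.~3.4]{KL}, a faithful representation with
ideal of covariance $J$ has property $(*)$ if and only if it integrates to a
faithful representation of $C^*(A,\alpha,J)$. Theorem~\ref{iso} and
Corollary~\ref{rotation} therefore give the following extension of
\cite[Thm.~3.1]{KL}.

\begin{thm}
Two arbitrary representations $(\pi_1,U_1)$ and $(\pi_2,U_2)$ of $(A,\alpha)$
generate canonically isomorphic $C^*$-algebras if and only if
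$\ker\pi_1=\ker\pi_2$, their ideals of covariance coincide, and
$$
\spec\big(\pi_1(a)U_1\big)=\spec\big(\pi_2(a)U_2\big)\qquad\text{for all }a\in A .
$$
A faithful representation $(\pi,U)$ has property $(*)$ if and only if the spectra
of all the operators $\pi(a)U$ are rotation invariant.
\end{thm}

That property $(*)$ implies circular symmetry of these spectra is classical, cf.\
\cite{AL}. The point here is the converse.

\subsection{Topological freeness}

Let $J$ be orthogonal to $\ker\alpha$, and let $U$ be the universal partial
isometry in $D=C^*(A,\alpha,J)$. The algebra $B=D_0$ is generated by the spaces
$U^{*k}AU^k$, and $b\mapsto UbU^*$ extends $\alpha$ to $B$. This extension has a
dual partial homeomorphism $\widehat\alpha$ of the spectrum $\widehat B$. The
problem at the end of \cite[Subsection 3.3]{KL} asks for a description of
topological freeness of $\widehat\alpha$ by means of $A$, $\alpha$ and $J$. For
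separable $A$ the answer is as follows.

\begin{thm}
If $A$ is separable, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\widehat\alpha$ is topologically free on $\widehat B$;
\item[(ii)] every faithful representation of $(A,\alpha)$ with ideal of covariance
$J$ integrates to a faithful representation of $C^*(A,\alpha,J)$;
\item[(iii)] there is no nonzero ideal $I\subset J$ such that $\alpha(I)\subset I$
and
$$
\alpha^n(c)=v\,\theta(c)\,v^*,\qquad c\in I,
$$
for some $n\geq1$, some $\theta\in\Aut I$ with $\|\theta-\id\|<2$, and some
isometry $v\in I^{**}$ with $vI\subset I$.
\end{itemize}
\end{thm}
\begin{Proof}
The implication (i)$\Rightarrow$(ii) is \cite[Thm.~3.11]{KL}. For the converse we
use a result of \cite[Section 9]{KM}: a Fell bundle over $\Z$ with separable unit
fibre is topologically free if and only if the unit fibre meets every nonzero
ideal of the section algebra. By \eqref{core}, condition (ii) says that this holds
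for the bundle $(D_k)_{k\in\Z}$. Here $D_{-k}=BU^k$ for $k\geq0$, and the partial
homeomorphisms dual to the fibres are the powers of $\widehat\alpha$. This gives
(i).

It remains to identify (iii) with condition (iii) of Theorem~\ref{unique}. An ideal
$I$ is $X$-invariant if and only if $\alpha(I)\subset I$. In this case
$IX^{\otimes n}$ is the closed right ideal $R=\alpha^n(I)A\subset I$, with left
action given by $\alpha^n$. An isomorphism ${}_\theta I\to R$ is a left centralizer
of $I$ that preserves inner products. So it has the form $c\mapsto vc$, where
$v\in I^{**}$ is an isometry with $vI=R$ \cite[3.12.3]{Ped}. Left linearity gives
$\alpha^n(c)v=v\theta(c)$. Since $\alpha^n(c^*)\in R=vI$, we get
$\alpha^n(c)=\alpha^n(c)vv^*=v\theta(c)v^*$.

Conversely, given $v$ and $\theta$ as in (iii), $vI$ is a closed right ideal of $A$
with $(vI)(vI)^*=\alpha^n(I)$. Hence $vI=R$, and $c\mapsto vc$ is an isomorphism
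${}_\theta I\cong R$.
\end{Proof}

\begin{rem}
For nonseparable $A$, condition (ii) is still characterized by proper
$J$-acyclicity. We do not claim that it implies (i) in that case.
\end{rem}

\end{document}
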